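\documentclass[a4paper,10pt,fleqn]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{break}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{de}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{nota}{Notation}

\newenvironment{pf}[1][]{\par\noindent\textbf{PROOF#1}\par\nopagebreak}{\hfill$\Box$\par\medskip}
\newcommand{\one}{\mathbf{1}}

\title{Generalized Chebyshev polynomials and the homotopy type of generalized subword orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We decompose every interval of the generalized subword order over an arbitrary poset, up to homotopy, into a wedge of suspended joins of intervals of that poset. It follows that Tomie's theorem on generalized Chebyshev polynomials holds for Betti numbers over every poset, with his parameter $s$ replaced by a Poincar\'e polynomial. The proof also applies to separable permutations, where it gives the Cohen--Macaulay form of a conjecture of McNamara and Steingr\'{\i}msson (cf.\ \cite{mcsa}, \cite{mcst}, \cite{tomie}).

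\section{INTRODUCTION}

Let $P$ be a poset in which each element has finitely many elements below it, and let $P^{*}$ be the set of finite words over $P$. In the \emph{generalized subword order}, $u\le w$ means that some subword of $w$ of the same length as $u$ is greater than or equal to $u$ letter by letter. We write $\phi$ for the empty word, $\mu$ for the M\"obius function, and $\Delta(u,w)$ for the order complex of the open interval $(u,w)$.

Bj\"orner \cite{bj-subword} computed $\mu$ and proved shellability when $P$ is an antichain. Sagan and Vatter \cite{sava} computed $\mu$ when $P$ is a rooted forest. For the smallest poset which is not a rooted forest they conjectured a relation with Chebyshev polynomials (see also \cite{bjsa}). Tomie proved their conjecture in a wider form, by means of the following polynomials.

\begin{de}[generalized Chebyshev polynomials \cite{tomie}]
The polynomials $T^{s}_{k}(X)$ are given by
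\[
T^{s}_{0}=1,\qquad T^{s}_{1}=(s-1)X,\qquad T^{s}_{k+2}=sX\,T^{s}_{k+1}-T^{s}_{k}.
\]
Here we allow $s$ to be an element of any commutative ring.
\end{de}

Let $P_{s}$ consist of an antichain $a_{1},\dots,a_{s}$ and a greatest element $c$. Tomie's theorem says that in $P_{s}^{*}$ the number $\mu(a_{1}^{m},c^{n})$ is the coefficient of $X^{n-m}$ in $T^{s}_{m+n}(X)$. Later McNamara and Sagan \cite{mcsa} found a formula for $\mu$ which is valid for every $P$.

The number $\mu(u,w)$ is only the reduced Euler characteristic of $\Delta(u,w)$, and less has been known about the complex itself. McNamara and Sagan found its homotopy type when $P$ has rank at most $1$. For a rooted forest $P$, McNamara and Steingr\'{\i}msson \cite{mcst} showed that an interval is shellable if it has no disconnected subinterval of rank at least $3$. In both cases the homology lies in the top dimension, so it is determined by $\mu$. We remove all these restrictions. Our argument uses only the following properties of the order.

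\begin{de}\label{riesz}
Let $A$ be a set of letters. A partial order on $A^{*}$ is a \emph{Riesz order} if

(R1) $\phi$ is the least element and all intervals are finite,

(R2) $x\le y$ and $x'\le y'$ imply $xx'\le yy'$,

(R3) whenever $x\le yy'$, we can write $x=zz'$ with $z\le y$ and $z'\le y'$.

\noindent A letter $c$ is an \emph{atom} if no word lies strictly between $\phi$ and $c$.
\end{de}

The name refers to the Riesz decomposition property (R3). Every generalized subword order is a Riesz order, and so is the pattern order on permutations (Section 2).

For complexes $K$ and $L$ we put $K\circ L:=S^{0}*K*L$, the suspension of their join. This operation is associative and commutative. We regard the empty complex as $S^{-1}$, and $\Delta(x,x)$ as a formal unit $\one$ for $\circ$. The next definition adapts the embeddings of \cite{bj-subword}, \cite{sava}, \cite{mcsa} and \cite{mcst}.

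\begin{de}\label{emb}
Let $w=w_{1}\cdots w_{n}$ with $w_{j}\in A$. An \emph{embedding} of $u$ in $w$ is a sequence of words $\eta=(\eta_{1},\dots,\eta_{n})$ with $\eta_{j}\le w_{j}$ and $\eta_{1}\cdots\eta_{n}=u$. A position $j\ge2$ is \emph{special} if $\eta_{j}=\phi$ and $w_{j-1}=w_{j}$.

A \emph{marked embedding} is a pair $(\eta,R)$, where $\eta$ is an embedding having no special position $j$ with $w_{j}$ an atom, and $R$ is a set of special positions. We put
\[
D(\eta,R):=K_{1}\circ\cdots\circ K_{n},\qquad
K_{j}:=\begin{cases}S^{0}&\text{if } j\in R,\\ \Delta(\eta_{j},w_{j})&\text{if } j\notin R.\end{cases}
\]
\end{de}

\begin{thm}\label{main}
Let $u<w$ in a Riesz order, for instance in $P^{*}$. Then
\[
\Delta(u,w)\ \simeq\ \bigvee_{(\eta,R)}D(\eta,R),
\]
where $(\eta,R)$ runs over the marked embeddings of $u$ in $w$.
\end{thm}

In $P^{*}$ each $(\eta_{j},w_{j})$ is an interval of $P\cup\{\phi\}$, so the right hand side involves $P$ alone. The points at which the summands are joined matter only when $\Delta(u,w)$ is disconnected; the recursion in the proof names them. On taking Euler characteristics we recover the formula of McNamara and Sagan (Corollary \ref{betti}). For the intervals considered by Tomie we obtain the following. Homology is taken over a fixed field.

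\begin{thm}\label{cheb}
Let $c$ cover $a$ in $P$. Let $E$ be the order complex of $\{x\in P\mid x<c\}$, and put $s(t):=\sum_{d}\dim H_{d}(E)\,t^{d}$. Let $0\le m\le n$ and $n\ge1$. Then $\Delta(a^{m},c^{n})$ is homotopy equivalent to a wedge which has, for each $0\le i\le n-m$,
\[
\binom{m+i}{m}\binom{n-1}{m+i-1}\quad\text{copies of}\quad \Sigma^{2n-m-i-1}E^{*i}.
\]
Here $E^{*i}$ is the join of $i$ copies of $E$, and $E^{*0}=S^{-1}$. Moreover
\[
\sum_{d}\dim\widetilde H_{d}(\Delta(a^{m},c^{n}))\,t^{d}
=(-1)^{m}\,t^{2n-m-2}\,[X^{n-m}]\,T^{s(t)}_{m+n}(X).
\]
\end{thm}

For $P=P_{s}$ we have $s(t)=s$, and $t=-1$ gives Tomie's theorem.

We also deduce that all intervals over a rooted forest are wedges of spheres, and we characterize the homotopy Cohen--Macaulay intervals of any graded Riesz order. Finally, McNamara and Steingr\'{\i}msson \cite[Conjecture 9.2]{mcst} conjectured that an interval of separable permutations is shellable if and only if it has no disconnected subinterval of rank at least $3$. They checked the Cohen--Macaulay property by computer up to size $9$. We prove the statement with ``homotopy Cohen--Macaulay'' in place of ``shellable''. We do not prove shellability.

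Our proof compares an interval with a product of intervals by a fiber argument. Fibrations by posets of embeddings were used for pattern posets by Smith \cite{smith1}, \cite{smith2}, and wedge decompositions of this kind are modelled on the fiber theorems of Bj\"orner, Wachs and Welker \cite{bww}. The main new step is the null-homotopy in Lemma \ref{rec}.

\section{PRELIMINARIES}

We collect here the conventions and the standard facts which are needed later. A finite poset is identified with its order complex, and $\Sigma K=S^{0}*K$.

\begin{de}
A \emph{wedge} of no complexes is a point. A wedge of one complex, which may be empty, is that complex. A wedge of two or more nonempty complexes is obtained by dividing them into two nonempty groups, forming a wedge of each group, and identifying a point of the first with a point of the second.
\end{de}

For connected summands this is the usual wedge up to homotopy. A wedge of $K$, $S^{0}$ and $L$ may be the disjoint union of $K$ and $L$. Thus a nonempty space is a wedge of spheres in our sense when each of its components is a wedge of spheres in the usual sense. Each summand is a retract of the wedge, and reduced homology is additive. Up to homotopy, summands may be replaced by homotopy equivalent ones, and contractible summands may be omitted.

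\begin{prop}[\cite{bj-top}, \cite{hatcher}, \cite{quillen}, \cite{walker}]\label{tools}
The following hold for finite posets and complexes.

(1) (Fiber lemma) An order-preserving map $f:Q\to Q'$ is a homotopy equivalence if $f^{-1}(Q'_{\ge x})$ is contractible for all $x\in Q'$.

(2) If $f:Q\to Q$ is order-preserving and $f(x)\le x$ for all $x$, or $f(x)\ge x$ for all $x$, then $Q\simeq f(Q)$. A poset with a least or a greatest element is contractible.

(3) (Carrier lemma) Suppose that to each nonempty face $\sigma$ of $K$ there is assigned a contractible subcomplex $C(\sigma)$ of $L$, with $C(\sigma)\subseteq C(\tau)$ for $\sigma\subseteq\tau$. Then there is a continuous map $K\to L$ taking each $\sigma$ into $C(\sigma)$, and any two such maps are homotopic.

(4) If $(x,x')\ne(y,y')$, then $[x,y]\times[x',y']$ with its least and greatest elements removed is homeomorphic to $\Delta(x,y)\circ\Delta(x',y')$.

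(5) If two subcomplexes $K$ and $L$ have contractible intersection, then $K\cup L\simeq K\vee L$, joined at a point of the intersection.

(6) If $L\subseteq K$ is nonempty and the inclusion is homotopic to a constant map, then attaching a cone over $L$ to $K$ gives a space homotopy equivalent to $K\vee\Sigma L$, joined at a point of $L$.
\end{prop}

The complex $(K_{1}\vee K_{2})\circ L$ is the union of $K_{1}\circ L$ and $K_{2}\circ L$, which meet in a cone. So by (5), the operation $\circ$ distributes over wedges up to homotopy. We also have $S^{d}\circ S^{d'}=S^{d+d'+2}$.

\begin{nota}
We put $b(K):=\sum_{d\ge-1}\dim\widetilde H_{d}(K)\,t^{d+2}$, $b(\one):=1$ and $b(u,w):=b(\Delta(u,w))$.
\end{nota}

The K\"unneth formula gives $b(K\circ L)=b(K)b(L)$. By Hall's theorem \cite[Section 3.8]{stanley}, the value of $b(u,w)$ at $t=-1$ is $\mu(u,w)$.

Next we explain the example of permutations, ordered by pattern containment. The direct sum $y\oplus y'$ is formed by placing $y'$ above and to the right of $y$, and the skew sum $y\ominus y'$ by placing it below and to the right. Under $\oplus$, the permutations form the free monoid on the $\oplus$-indecomposable ones. Conditions (R1) and (R2) are clear. An occurrence of $x$ in $y\oplus y'$ divides into its entries in $y$ and its entries in $y'$, which gives (R3). So we have a Riesz order, and $\ominus$ gives a second one on the same poset. A permutation is \emph{separable} if it is built from $1$ by $\oplus$ and $\ominus$. Patterns of separable permutations are separable.

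\begin{de}
A Riesz order is \emph{graded} if there is $\rho:A^{*}\to\mathbb{Z}$ with $\rho(xy)=\rho(x)+\rho(y)$, and with $\rho(y)=\rho(x)+1$ whenever $y$ covers $x$. In this case an interval $[x,y]$ with $x<y$ has \emph{rank} $\rho(y)-\rho(x)$. It is \emph{spherical} if $\Delta(x,y)$ is homotopy equivalent to a wedge of spheres of dimension $d=\rho(y)-\rho(x)-2$. An interval is \emph{homotopy Cohen--Macaulay} if all its subintervals of positive rank are spherical. We call $[x,y]$ \emph{disconnected} if $\Delta(x,y)$ is.
\end{de}

An interval with $d\le0$ is always spherical. For $d\ge1$ it is spherical if and only if $\Delta(x,y)$ is $(d-1)$-connected. Permutations are graded by size, and $P^{*}$ is graded when $P\cup\{\phi\}$ has a rank function.

We end this section by expanding the coefficients of $T^{s}_{k}$ in powers of $s-1$.

\begin{prop}\label{coef}
For $0\le m\le n$ and $n\ge1$,
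\[
[X^{n-m}]\,T^{s}_{m+n}(X)=(-1)^{m}\sum_{i=0}^{n-m}\binom{m+i}{m}\binom{n-1}{m+i-1}(s-1)^{i}.
\]
\end{prop}

\begin{pf}
The recurrence gives
\[
\sum_{k\ge0}T^{s}_{k}(X)z^{k}=\frac{1-Xz}{1-sXz+z^{2}}
=1+\sum_{n\ge1}\bigl((s-1)Xz-z^{2}\bigr)\bigl(sXz-z^{2}\bigr)^{n-1}.
\]
The monomial $X^{n-m}z^{m+n}=(Xz)^{n-m}(z^{2})^{m}$ occurs only in the $n$-th term. Its coefficient is $(-1)^{m}$ times the coefficient of $\theta^{m}$ in
\[
(s-1+\theta)(s+\theta)^{n-1}=\sum_{k=1}^{n}\binom{n-1}{k-1}(s-1+\theta)^{k}.
\]
Putting $k=m+i$ gives the formula.
\end{pf}

\section{MAIN RESULTS}

Throughout this section $A^{*}$ carries a Riesz order. We first find what happens to an interval when a letter is appended to its top. Theorem \ref{main} will then follow by induction.

\begin{lem}\label{basic}
(1) Every prefix, suffix and letter of a word $x$ is $\le x$.

(2) If $p\le p'$, $q\le q'$ and $pq=p'q'$, then $p=p'$ and $q=q'$.

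(3) If $c$ is a letter, $q\le c$, and $c$ occurs in $q$, then $q=c$.
\end{lem}

\begin{pf}
Part (1) follows from (R1) and (R2). In (2) we have $pq\le p'q\le p'q'=pq$, so the three words are equal, and we cancel in the free monoid. In (3) we have $c\le q\le c$.
\end{pf}

\begin{nota}
In Lemmas \ref{fiber}--\ref{rec} we fix $w=vc$, where $c$ is a letter and $v\ne\phi$, and a word $u<w$. We put
\[
Q:=\bigl([\phi,v]\times[\phi,c]\bigr)\setminus\{(v,c)\},\qquad \pi(p,q):=pq,
\]
\[
F(x):=\{\xi\in Q\mid \pi(\xi)\ge x\},\qquad U:=\{\xi\in Q\mid\pi(\xi)>u\}.
\]
A \emph{cut} of a word $x<w$ is a pair $(p,q)\in Q$ with $pq=x$. For a cut of $u$ we put $B(p,q):=\Delta(p,v)\circ\Delta(q,c)$. If $v$ ends in $c$, we write $v=v'c$ and call the word $v$ \emph{exceptional}. No other word is exceptional.
\end{nota}

By (R2) and Lemma \ref{basic}(2), $\pi$ is an order-preserving map from $U$ to $(u,w)$. Its fiber above $x\in(u,w)$, in the sense of the fiber lemma, is $F(x)$.

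\begin{lem}\label{fiber}
Let $x<w$. If $x$ is not exceptional, then $F(x)$ is contractible. If $x=v'c$ is exceptional, then $F(x)$ has two components, both contractible, namely
\[
[v',v)\times\{c\}\qquad\text{and}\qquad\{v\}\times[\phi,c).
\]
\end{lem}

\begin{pf}
List the cuts of $x$ as $(p_{1},q_{1}),\dots,(p_{r},q_{r})$, with $p_{i}$ increasing in length. By (R3) we have $r\ge1$, and by Lemma \ref{basic}(1) we have $p_{1}<\dots<p_{r}$ and $q_{1}>\dots>q_{r}$. Put $C_{i}:=\{\xi\in Q\mid\xi\ge(p_{i},q_{i})\}$, which is contractible. By (R2) and (R3), $F(x)=C_{1}\cup\dots\cup C_{r}$. A chain lies in $C_{i}$ as soon as its least element does, so this is also a union of order complexes. Since the $p_{i}$ increase and the $q_{i}$ decrease,
\begin{equation}\label{inter}
(C_{1}\cup\dots\cup C_{i})\cap C_{i+1}=\{\xi\in Q\mid \xi\ge(p_{i+1},q_{i})\}.
\end{equation}
This poset has a least element unless $(p_{i+1},q_{i})=(v,c)$. In that case $q_{i+1}$ is a proper suffix of the letter $c$, so $q_{i+1}=\phi$ and $x=v=p_{i}c$ is exceptional. Hence the first assertion follows from Proposition \ref{tools}(5) by induction on $i$.

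If $x$ is exceptional, then by Lemma \ref{basic}(3) its only cuts are $(v',c)$ and $(v,\phi)$. The posets $C_{1}$ and $C_{2}$ are the two stated ones, and they are disjoint and closed upwards.
\end{pf}

\begin{lem}\label{total}
If $u$ is not exceptional, then $U$ is homotopy equivalent to a wedge of the $B(p,q)$, one for each cut of $u$. If $u$ is exceptional, then $U$ is the disjoint union of $B(v',c)$ and $B(v,\phi)$.
\end{lem}

\begin{pf}
Use the notation of the preceding proof with $x=u$. We have $U=\bigcup_{i}(C_{i}\cap U)$. By Lemma \ref{basic}(2), $C_{i}\cap U$ is $C_{i}$ with its least element removed. It is homeomorphic to $B(p_{i},q_{i})$ by Proposition \ref{tools}(4). Since $p_{i+1}q_{i}>p_{i}q_{i}=u$, the poset (\ref{inter}) lies in $U$. So the intersections are the same as before, and Proposition \ref{tools}(5) applies when $u$ is not exceptional. The $(i+1)$-st summand is joined to the earlier ones at $(p_{i+1},q_{i})$. When $u$ is exceptional, the two pieces are disjoint.
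\end{pf}

For a word $x$, let $\delta(x)$ be obtained by deleting the longest suffix of $x$ which is $\le c$. This suffix may be empty.

\begin{lem}\label{lower}
(1) We have $x\le yc$ if and only if $\delta(x)\le y$. The map $\delta$ is order-preserving, and $\delta(yc)=y$.

(2) Suppose that $e$ is a word with $\phi<e<c$, and put
\[
\lambda(x):=\begin{cases}ye&\text{if } x=yc,\\ \delta(x)&\text{if $x$ does not end in $c$.}\end{cases}
\]
Then $\lambda$ is order-preserving, and $\lambda(x)\le x<\lambda(x)c$ for all $x$.
\end{lem}

\begin{pf}
(1) If $\delta(x)\le y$, then $x\le\delta(x)c\le yc$. If $x\le yc$, write $x=pq$ with $p\le y$ and $q\le c$. Then $\delta(x)$ is a prefix of $p$, so $\delta(x)\le y$. If $x\le z$, then $x\le\delta(z)c$, and hence $\delta(x)\le\delta(z)$. The last equality follows from Lemma \ref{basic}(3).

(2) In both cases $\delta(x)\le\lambda(x)\le x$, so $x\le\lambda(x)c$. Equality would give $x=yc$ with $y=\lambda(x)=ye$, which is impossible. Now let $x\le z$. There are three cases.

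If $x$ does not end in $c$, then $\lambda(x)=\delta(x)\le\delta(z)\le\lambda(z)$.

If both words end in $c$, then $\lambda(x)=\delta(x)e\le\delta(z)e=\lambda(z)$.

Suppose that $x$ ends in $c$ and $z$ does not. Then $z=\delta(z)z'$ with $z'<c$. By (R3), $x=pq$ with $p\le\delta(z)$ and $q\le z'$. If $q$ were nonempty it would end in $c$, giving $c\le q\le z'<c$. So $q=\phi$, and $\lambda(x)\le x\le\delta(z)=\lambda(z)$.
\end{pf}

\begin{lem}\label{atom}
Suppose that $v$ ends in $c$ and that $c$ is an atom. If $u=u'c$, then $\Delta(u,w)\simeq\Delta(u',v)$. If $u$ does not end in $c$, then $\Delta(u,w)$ is contractible.
\end{lem}

\begin{pf}
The map $f(x):=\delta(x)c$ is order-preserving, and $x\le f(x)\le w$ for $x\le w$. If $f(x)=w$, then $\delta(x)=v$, so $x$ is $v$ or $vc$ because $c$ is an atom. But $\delta(v)=v'$. Hence $f(x)<w$ for all $x<w$, and $f$ maps $(u,w)$ into itself.

The image consists of the words in $(u,w)$ which end in $c$. By Lemma \ref{lower}(1) it is isomorphic to
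\[
\{y\mid\delta(u)\le y<v,\ yc\ne u\}.
\]
This is $(u',v)$ if $u=u'c$. Otherwise it has the least element $\delta(u)$, since $f(u)<w$. Now apply Proposition \ref{tools}(2).
\end{pf}

\begin{lem}\label{rec}
Suppose that $v$ does not end in $c$, or that $c$ is not an atom. Then $\Delta(u,w)$ is homotopy equivalent to a wedge of the following complexes:

(a) $B(p,q)$, for each cut $(p,q)$ of $u$;

(b) one copy of $\Delta(u,v)\circ S^{0}$, if $v$ ends in $c$ and $u\le v$.
\end{lem}

\begin{pf}
Suppose first that $(u,w)$ contains no exceptional word. Then $\Delta(u,w)\simeq U$ by Lemma \ref{fiber} and the fiber lemma. If $u$ is not exceptional, then (b) does not occur, and Lemma \ref{total} gives the assertion. If $u$ is exceptional, then $c$ is not an atom, and we choose $e$ with $\phi<e<c$. The two pieces of $U$ in Lemma \ref{total} contain $(v'e,c)$ and $(v,e)$ respectively. Their disjoint union is therefore a wedge of the two pieces with $S^{0}=\Delta(v,v)\circ S^{0}$, as required.

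There remains the case $u<v=v'c$. Again choose $e$ with $\phi<e<c$, and let $\lambda$ be as in Lemma \ref{lower}. Form a poset $Z$ by adding to $U$ a new element $x^{*}$ for each $x\in(u,v]$. We put $\pi(x^{*}):=x$, and for $\zeta\in Z$ we declare that $x^{*}\le\zeta$ if and only if $x\le\pi(\zeta)$. The order of $U$ is unchanged, and no element of $U$ is below a new element. Put $Y:=Z\setminus\{v^{*}\}$.

\medskip
\noindent\underline{Claim 1}\quad The map $\pi:Z\to(u,w)$ and the inclusion $U\to Y$ are homotopy equivalences.

(Proof of Claim 1) We apply the fiber lemma twice. The fiber of $\pi$ above $x$ has the least element $x^{*}$ if $x\le v$, and otherwise it is $F(x)$ with $x\ne v$. The fiber of the inclusion above $\xi\in U$ has the least element $\xi$, and the fiber above $x^{*}\in Y$ is $F(x)$ with $x\ne v$. All of these are contractible, by Lemma \ref{fiber}.

\medskip
The complex $Z$ is obtained from $Y$ by attaching a cone over the link of $v^{*}$. This link is the join
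\[
L=\{x^{*}\mid u<x<v\}*F(v).
\]
By Lemma \ref{fiber}, the points $\xi_{1}:=(v,e)$ and $\xi_{3}:=(v'e,c)$ lie one in each of the two contractible components of $F(v)$. Hence the subcomplex
\[
\Lambda:=\{x^{*}\mid u<x<v\}*\{\xi_{1},\xi_{3}\}\ \cong\ \Delta(u,v)*S^{0}
\]
is included in $L$ by a homotopy equivalence.

\medskip
\noindent\underline{Claim 2}\quad The inclusion $\Lambda\to Y$ is homotopic to a constant map.

(Proof of Claim 2) Let $V=\{1,2,3\}$ be the poset in which $2$ is the greatest element and $1$, $3$ are incomparable. Put
\[
W:=\bigl([u,v]\times V\bigr)\setminus\{(v,2)\},
\]
and define $g:W\to Q$ by
\[
g(y,1):=(y,e),\qquad g(y,2):=(y,c),\qquad g(y,3):=(\lambda(y),c).
\]
None of these values is $(v,c)$, because $e<c$, $(v,2)\notin W$, and $\lambda(y)\le\lambda(v)=v'e<v$. By Lemma \ref{lower}(2), the map $g$ is order-preserving and $\pi(g(y,k))>y$ for all $(y,k)\in W$. In particular $g$ maps $W$ into $U\subseteq Y$. Also $g(v,1)=\xi_{1}$ and $g(v,3)=\xi_{3}$.

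For $u\le x<v$ put $W_{x}:=\{(y,k)\in W\mid y\ge x\}$. The map $(y,k)\mapsto(x,k)$ and Proposition \ref{tools}(2) show that $W_{x}\simeq V$, which is contractible. In particular $W=W_{u}$ is contractible. Moreover $W_{x}$ contains $(v,1)$ and $(v,3)$, and $g(W_{x})\subseteq F(x)$.

For a nonempty chain $\sigma$ of $\Lambda$ put
\[
C(\sigma):=\begin{cases}W_{x}&\text{if }\min\sigma=x^{*},\\ \{(v,k)\}&\text{if }\sigma=\{\xi_{k}\},\ k=1,3.\end{cases}
\]
These complexes are contractible and increase with $\sigma$. By the carrier lemma there is a continuous map $h:\Lambda\to W$ taking each $\sigma$ into $C(\sigma)$. Both the composite $gh$ and the inclusion $\Lambda\to Y$ take each $\sigma$ into the cone $Y_{\ge\min\sigma}$. These cones also increase with $\sigma$, so the two maps are homotopic by the carrier lemma. As $gh$ factors through the contractible complex $W$, the claim follows.

\medskip
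By Claim 2 the inclusion $L\to Y$ is also homotopic to a constant map. Claim 1 and Proposition \ref{tools}(6) now give
\[
\Delta(u,w)\ \simeq\ Z\ \simeq\ Y\vee\Sigma L\ \simeq\ U\vee\bigl(\Delta(u,v)\circ S^{0}\bigr),
\]
where the last summand is joined at $\xi_{1}$. Since $u$ is not exceptional, Lemma \ref{total} completes the proof.
\end{pf}

\begin{lem}\label{summand}
Let $x<y$, and let $p$, $q$ be words. Then, up to homotopy, $\Delta(x,y)$ is a wedge summand of $\Delta(pxq,pyq)$.
\end{lem}

\begin{pf}
For a letter $c$, apply Lemma \ref{atom} or Lemma \ref{rec} with $u=xc$ and $v=y$. In the second case the cut $(x,c)$ gives $B(x,c)=\Delta(x,y)$. So $\Delta(x,y)$ is a summand of $\Delta(xc,yc)$. Definition \ref{riesz} is unchanged when all words are reversed, so it is also a summand of $\Delta(cx,cy)$. Now add the letters of $p$ and $q$ one at a time.
\end{pf}

We are ready for the two theorems of the introduction.

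\medskip
\begin{pf}[ OF THEOREM \ref{main}]
We use induction on the number $n$ of letters of $w$. For $n=1$ there is one marked embedding, and its complex is $\Delta(u,w)$. Note also that, by Lemma \ref{basic}(2), a word has exactly one marked embedding in itself, with complex $\one$.

Let $n\ge2$ and $w=vc$. Deleting the last position from a marked embedding of $u$ in $w$ gives a cut $(p,q)=(\eta_{1}\cdots\eta_{n-1},\eta_{n})$ of $u$ and a marked embedding of $p$ in $v$. Conversely these data determine the marked embedding, subject to the following rules for the last position.

If $v$ does not end in $c$, then every cut is allowed and $n\notin R$. The last factor is $K_{n}=\Delta(q,c)$.

If $v$ ends in $c$ and $c$ is not an atom, then every cut is allowed with $n\notin R$. In addition the cut $(u,\phi)$, which exists exactly when $u\le v$, is allowed with $n\in R$. Then $K_{n}=S^{0}$.

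If $v$ ends in $c$ and $c$ is an atom, then $q=c$ is forced and $K_{n}=\one$. There is one such cut if $u$ ends in $c$, and none otherwise.

In each case Lemma \ref{rec} or Lemma \ref{atom} says that $\Delta(u,w)$ is homotopy equivalent to a wedge of the complexes $\Delta(p,v)\circ K_{n}$, one for each allowed choice. Apply the induction hypothesis to each $\Delta(p,v)$ with $p<v$, and distribute $\circ$ over the wedges. This gives one summand $K_{1}\circ\cdots\circ K_{n}$ for each marked embedding of $u$ in $w$.
\end{pf}

\begin{pf}[ OF THEOREM \ref{cheb}]
The letter $c$ is not an atom, and we have $\Delta(\phi,c)=E$ and $\Delta(a,c)=S^{-1}$. Consider the marked embeddings of $a^{m}$ in $c^{n}$ which have exactly $i$ positions $j\notin R$ with $\eta_{j}=\phi$. The complement of $R$ is an arbitrary set of $m+i$ positions containing $1$, and any $m$ of these positions may carry the letter $a$. So there are $\binom{n-1}{m+i-1}\binom{m+i}{m}$ of them.

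For each one, $D(\eta,R)$ is the $\circ$-product of $m$ empty complexes, $i$ copies of $E$ and $n-m-i$ copies of $S^{0}$. The $n-1$ operations $\circ$ contribute $n-1$ more copies of $S^{0}$ to the join. Hence $D(\eta,R)=\Sigma^{2n-m-i-1}E^{*i}$, and Theorem \ref{main} gives the first assertion.

We have $b(S^{-1})=t$, $b(E)=t^{2}(s(t)-1)$ and $b(S^{0})=t^{2}$. Therefore $b(D(\eta,R))=t^{2n-m}(s(t)-1)^{i}$. Sum over all marked embeddings, divide by $t^{2}$, and use Proposition \ref{coef}.
\end{pf}

\begin{cor}\label{betti}
Let $w=w_{1}\cdots w_{n}$ in a Riesz order. In the monoid algebra of $A^{*}$ over $\mathbb{Z}[t]$, with the factors taken from left to right,
\[
\sum_{u\le w}b(u,w)\,u=\prod_{j=1}^{n}\Bigl(\varepsilon_{j}+\sum_{x\le w_{j}}b(x,w_{j})\,x\Bigr),
\]
where
\[
\varepsilon_{j}=\begin{cases}0&\text{if $j=1$ or $w_{j-1}\ne w_{j}$,}\\ t^{2}&\text{if $w_{j-1}=w_{j}$ is not an atom,}\\ -t&\text{if $w_{j-1}=w_{j}$ is an atom.}\end{cases}
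\]
\end{cor}

\begin{pf}
Apply $b$ to Theorem \ref{main}. The term $t^{2}=b(S^{0})$ accounts for $j\in R$. The term $-t$ cancels $b(\phi,w_{j})=t$, and so removes the embeddings excluded in Definition \ref{emb}.
\end{pf}

At $t=-1$ both nonzero values of $\varepsilon_{j}$ become $1$. For $P^{*}$ this is \cite[Theorem 1.1]{mcsa}. For permutations under $\oplus$ it is the formula for decomposable permutations of \cite{bjjs}, in the form given in \cite{mcst}.

\begin{cor}\label{forest}
Let $P$ be a rooted forest, that is, let the elements below any given element form a chain. Then every $\Delta(u,w)$ with $u<w$ in $P^{*}$ is homotopy equivalent to a wedge of spheres. There is one sphere for each marked embedding in which $w_{j}$ equals or covers $\eta_{j}$ for all $j\notin R$. Its dimension is $k+2|R|-2$, where $k$ is the number of $j\notin R$ with $\eta_{j}\ne w_{j}$.
\end{cor}

\begin{pf}
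For $\eta_{j}<w_{j}$ the poset $(\eta_{j},w_{j})$ is a chain. So it is $S^{-1}$ if $w_{j}$ covers $\eta_{j}$, and it is contractible otherwise. A contractible factor makes $D(\eta,R)$ contractible. Each remaining summand is a $\circ$-product of $k$ copies of $S^{-1}$ and $|R|$ copies of $S^{0}$.
\end{pf}

For example, let $P$ be the chain $1<2<3$, with $u=322$ and $w=3322$. The embeddings $(3,\phi,2,2)$ and $(3,2,2,\phi)$, each with its empty position marked, give a wedge of $S^{0}$ and $S^{1}$. Here $\mu(u,w)=0$, so the M\"obius function detects neither sphere.

\begin{cor}\label{cm}
An interval $[u,w]$ of a graded Riesz order is homotopy Cohen--Macaulay if and only if the following hold for all words $p$, $q$ and all letters $c$.

(i) If $[pcq,pccq]\subseteq[u,w]$, then $\rho(c)\le2$.

(ii) If $x<c$ and $[pxq,pcq]\subseteq[u,w]$, then $[x,c]$ is spherical.
\end{cor}

\begin{pf}
Suppose that $[u,w]$ is homotopy Cohen--Macaulay. If $\rho(c)\ge3$, then $c$ is not an atom, and marking the second displayed $c$ gives a summand $S^{0}$ of $\Delta(pcq,pccq)$. This interval is then disconnected of rank at least $3$, so it is not spherical. This proves (i). By Lemma \ref{summand}, $\Delta(x,c)$ is up to homotopy a retract of $\Delta(pxq,pcq)$. The two complexes have the same dimension, and a retract of a $(d-1)$-connected space is $(d-1)$-connected. This proves (ii).

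Conversely assume (i) and (ii). Let $u\le x<y\le w$, and let $(\eta,R)$ be a marked embedding of $x$ in $y=y_{1}\cdots y_{n}$. For a position $j$ with $\eta_{j}\ne y_{j}$, put $p=y_{1}\cdots y_{j-1}$ and $q=y_{j+1}\cdots y_{n}$. By (R2),
\begin{equation}\label{sub}
[p\eta_{j}q,\,py_{j}q]\subseteq[x,y].
\end{equation}
If $j\notin R$, then $[\eta_{j},y_{j}]$ is spherical by (ii). If $j\in R$, then $y_{j}$ is not an atom, and so $\rho(y_{j})=2$ by (i). In both cases $K_{j}$ is homotopy equivalent to a wedge of spheres of dimension $\rho(y_{j})-\rho(\eta_{j})-2$. It follows that $D(\eta,R)$ is homotopy equivalent to a wedge of spheres of dimension $\rho(y)-\rho(x)-2$. By Theorem \ref{main}, $[x,y]$ is spherical.
\end{pf}

\begin{cor}\label{sep}
Let $\sigma<\tau$ be permutations with $\tau$ separable.

(1) $\Delta(\sigma,\tau)$ is empty, or each of its components is homotopy equivalent to a wedge of spheres.

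(2) $[\sigma,\tau]$ is homotopy Cohen--Macaulay if and only if it has no disconnected subinterval of rank at least $3$.
\end{cor}

\begin{pf}
A separable permutation of size at least $2$ is a word of at least two letters in one of the two Riesz orders on permutations. These letters are smaller separable permutations. The class of wedges of spheres is closed, up to homotopy, under wedges and under $\circ$. So (1) follows from Theorem \ref{main} by induction on the size of $\tau$, starting from $\Delta(\phi,1)=S^{-1}$.

In (2) the condition is clearly necessary. For the converse we prove the following by induction on the size of $y$: if $y$ is separable and $[x,y]$ is not spherical, then $[x,y]$ has a disconnected subinterval of rank at least $3$.

Such a $y$ has size at least $3$, so we may write $y=y_{1}\cdots y_{n}$ with $n\ge2$ in one of the two Riesz orders. By Theorem \ref{main}, some marked embedding of $x$ in $y$ has a factor $K_{j}\ne\one$ which is not homotopy equivalent to a wedge of spheres of dimension $\rho(y_{j})-\rho(\eta_{j})-2$. Take $p$ and $q$ as in (\ref{sub}).

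If $j\in R$, then $\rho(y_{j})\ge3$. As in the proof of Corollary \ref{cm}, the subinterval $[pq,py_{j}q]$ is disconnected, and its rank is $\rho(y_{j})$.

If $j\notin R$, then $[\eta_{j},y_{j}]$ is not spherical. By induction it has a disconnected subinterval $[x',y']$ of rank at least $3$. The interval $[px'q,py'q]$ has the same rank and lies in $[x,y]$ by (\ref{sub}). It is disconnected by Lemma \ref{summand}.
\end{pf}

\end{document}
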